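\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\allowdisplaybreaks

\begin{document}
\title[Polynomial phases in short progressions and rigid systems]
{Multiplicative functions with polynomial phases in short progressions to every modulus, and product flows of rigid systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the mean square over $n\le N$ of $\frac1h\sum_{l\le h}\mu(n+ls)e(P(n+ls))$ is $6/(\pi^2h)+O((\log N)^{-c})$, uniformly over real polynomials $P$ of bounded degree and in the whole range $hs\le N$. A similar formula holds for every bounded multiplicative function when the differences of $P$ lie on minor arcs. We obtain a sharp bound for the correlation of $\mu(n)e(P(n))$ with an arbitrary sequence in terms of one almost period of that sequence. We also prove M\"obius disjointness for products of rigid systems with nilsystems or zero entropy affine flows, with no rate of rigidity, which answers a question of Wei. The uniform estimates for $\mu$ with large $s$ use OpenAI's zero-free half-plane for Dirichlet $L$-functions. The other results do not.
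\end{abstract}
\maketitle

\section{Introduction}
Write $\mu$ and $\lambda$ for the M\"obius and Liouville functions. A \emph{flow} $(X,T)$ is a continuous self-map of a compact metric space. Sarnak \cite{Sa} expressed the expected randomness of $\mu$ as follows.

\begin{conjecture}[M\"obius Disjointness Conjecture]
If $(X,T)$ has zero topological entropy, then $\sum_{n\le N}\mu(n)f(T^nx)=o(N)$ for all $f\in C(X)$ and $x\in X$.
\end{conjecture}

Let $\mathcal M(x;X,T)$ be the set of weak* limit points of $\frac1N\sum_{n<N}\delta_{T^nx}$ as $N\to\infty$. A measure-preserving system $(X,\nu,T)$ is \emph{rigid} if, along some sequence of positive integers $n_j$, one has $f\circ T^{n_j}\to f$ for every $f\in L^2(\nu)$. By the Riemann--Lebesgue lemma such a system has \emph{singular spectrum}: all its spectral measures are singular to Lebesgue measure.

Extending work of Kanigowski, Lema\'nczyk and Radziwi\l\l{} \cite{KLR}, Wei \cite[Theorem 1.2]{Wei} proved the conjecture for the product of a zero entropy affine linear flow on a compact abelian group with a flow $(X_2,T_2)$ that is rigid at a certain speed. Her hypothesis is that each $\nu\in\mathcal M(x;X_2,T_2)$ admits integers $h_j,s_j$ with
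\begin{equation}\label{rate}
\frac{s_j}{\varphi(s_j)}\frac{\log\log h_j}{\log h_j}\to0,\qquad
\frac1{h_j}\sum_{l\le h_j}\|f\circ T_2^{ls_j}-f\|_{L^2(\nu)}^2\to0\quad(f\in L^2(\nu)).
\end{equation}
She asked whether rigidity alone is enough \cite[Problem 1]{Wei}, and showed that it is for logarithmic averages. Our first result answers this question. It also admits nilsystems, that is, translations on nilmanifolds, and arbitrary bounded multiplicative functions.

\begin{theorem}\label{dyn}
Let $(X_1,T_1)$ be a nilsystem, or an affine linear flow of zero entropy on a compact abelian group, and let $x_1\in X_1$. Let $(X_2,T_2)$ be a flow and $x_2\in X_2$. Suppose that $(X_2,\nu,T_2)$ has singular spectrum (for instance, is rigid) for every $\nu\in\mathcal M(x_2;X_2,T_2)$.

{\rm(i)} For every $F\in C(X_1\times X_2)$ we have $\sum_{n\le N}\mu(n)F(T_1^nx_1,T_2^nx_2)=o(N)$.

{\rm(ii)} Suppose that all positive powers of $T_1$ are uniquely ergodic and that $f_1\in C(X_1)$ has absolutely continuous spectral measure. Then for every $f_2\in C(X_2)$,
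\[\sup_\beta\Big|\sum_{n\le N}\beta(n)f_1(T_1^nx_1)f_2(T_2^nx_2)\Big|=o(N),\]
where $\beta$ runs over all $1$-bounded multiplicative functions.
\end{theorem}

Part (ii) covers $f_1(T_1^nx_1)=e(P(n))$ for any $P$ of degree at least two with irrational leading coefficient. It needs no non-pretentiousness assumption.

Our main results are quantitative. Some of them use the following theorem of OpenAI \cite{O2}:
\begin{equation}\tag{QRH}
\text{no Dirichlet $L$-function has a zero with real part greater than }7/8.
\end{equation}
Since \cite{O2} is a recent preprint, we mark each statement that depends on it. It enters only through Lemma \ref{liou}(ii), where any fixed zero-free half-plane would serve.

The next theorem replaces \eqref{rate} by a single almost period $s$, of any size and with any prime factors.

\begin{theorem}[using QRH]\label{ineq}
For every $d\ge1$ there is $c>0$ such that, for all $N\ge3$, $s\ge1$, $g\in\ell^2(\Z)$ and $P\in\R[x]$ of degree at most $d$,
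\[
\frac1N\Big|\sum_{n\le N}\mu(n)e(P(n))g(n)\Big|^2\le\frac6{\pi^2}\|g\|_2\,\|g(\cdot+s)-g\|_2+O_d\Big(\frac{\|g\|_2^2}{(\log N)^{c}}\Big).
\]
The constant $6/\pi^2$ cannot be lowered.
\end{theorem}

The condition \eqref{rate} comes from Wei's second main result \cite[Theorem 1.3]{Wei}, which is equivalent to
\begin{equation}\label{weibound}
\limsup_{N\to\infty}\frac1N\sum_{n\le N}\Big|\frac1h\sum_{l\le h}\mu(n+ls)e(P(n+ls))\Big|\ll_d\frac s{\varphi(s)}\frac{\log\log h}{\log h}.
\end{equation}
We evaluate the mean square of these sums. For $P(x)=\sum_{j\le d}\alpha_jx^j$ put
\[V_N(P)=\min_{v\in\mathbb N}\max\big(v,N\|v\alpha_1\|,\dots,N^d\|v\alpha_d\|\big).\]

\begin{theorem}\label{var}
For every $d\ge1$ there is $c>0$ with the following property. Let $N\ge3$, let $h,s$ be positive integers with $hs\le N$, and let $P\in\R[x]$ have degree at most $d$. Put
\[\mathcal V(\beta)=\frac1N\sum_{n\le N}\Big|\frac1h\sum_{l\le h}\beta(n+ls)e(P(n+ls))\Big|^2.\]

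{\rm(i)} For $s\le(\log N)^{1/4000}$, and using {\rm QRH} for all $s$,
\[\mathcal V(\mu)=\frac6{\pi^2h}+O_d\big((\log N)^{-c}\big).\]

{\rm(ii)} For all $s$ and every $1$-bounded multiplicative function $\beta$,
\[\mathcal V(\beta)=\frac1{h^2N}\sum_{l\le h}\sum_{n\le N}|\beta(n+ls)|^2+O_d\Big((\log N)^{-c}+\frac1h\sum_{1\le l<h}V_N\big(P(\cdot+ls)-P\big)^{-c}\Big).\]
\end{theorem}

In particular, without QRH, the right side of \eqref{weibound} can be replaced by $\sqrt{6/(\pi^2h)}$ for all $s$ and $P$. As an example of (ii), take $P(x)=\sqrt2x^2$. Then $\mathcal V(\beta)\le 1/h+O((\log N)^{-c})$ for every $\beta$ and all $hs\le N/\log N$.

We now compare with other work. The case $s=1$ of \eqref{weibound} goes back to \cite{MR,MRT,HW}, and untwisted sums over short progressions were studied in \cite{KLR,KMT}. With logarithmic averages, two-point correlations were treated by Tao \cite{Ta}, and irrational twists by Frantzikinakis and Host \cite{FH}. The closest result is OpenAI's proof \cite{O1} of the two-point Chowla and Elliott conjectures with ordinary averages, for fixed shifts and fixed periodic weights. It implies Theorem \ref{dyn}(i) when $T_1$ is a rotation, and the limiting form of Theorem \ref{var}(i) when $h,s$ are fixed and $\deg P\le1$. For fixed shifts, Lichtman \cite{Li} and Hughes \cite{Hu} have raised the saving to $(\log N)^{-1+\epsilon}$. These results do not cover irrational polynomial weights or growing shifts. Theorem \ref{corr} below allows both.

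Our exponent $c$ is very small, so the main term in Theorem \ref{var} dominates only when $h$ is at most a small power of $\log N$. The bound $\mathcal V(\mu)\ll1/h$ for all $h\le N$, which we do not prove, would imply the Riemann hypothesis. For nilsystems we obtain only the qualitative Theorem \ref{dyn}.

The proof compares one correlation with its dilates, as in \cite{Ta}. We use the divisibility graphs and trace method of Helfgott and Radziwi\l\l{} \cite{HR}, with Pilatte's composite steps \cite{Pi}. Two devices are taken from \cite{O1}. One is the use of weighted padding divisors, which bring all dilates to a common scale. The other is the passage from integers to independent residues by bounded independence. We estimate the trace differently. The classical symmetrization by an independent copy makes the cancellation at a non-repeated prime exact, even after bad edges have been deleted. A peeling argument counts the remaining walks. On minor arcs, the phase itself supplies the cancellation at non-repeated primes.

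\medskip
\textbf{Notation.} We write $e(x)=e^{2\pi ix}$, $[N]=\{1,\dots,N\}$ and $\hat f(\xi)=\sum_nf(n)e(n\xi)$. For real $x$, $\|x\|$ is the distance to $\Z$. The number of distinct prime factors of $n$ is $\omega(n)$, and $\omega_{\cQ}(n)$ counts those in $\cQ$. The symbol $\E$ denotes an average and $\mathcal C$ denotes complex conjugation. Arithmetic functions vanish off the positive integers. The letter $c$ is a small positive constant that may change from line to line. Constants are absolute in Section \ref{sec2} and may depend on $d$ in Section \ref{sec3}.

\section{A decoupling theorem}\label{sec2}
For a $1$-bounded sequence $\beta$ define
\[\delta_\beta(X,b,H)=\sup_\theta\frac1X\int_{\substack{\xi\in\R/\Z\\ \|b\xi-\theta\|\le1/H}}\Big|\sum_{n\le X}\beta(n)e(n\xi)\Big|^2d\xi.\]
In this section $L$ is sufficiently large, and
\[k=\lceil L^2\rceil,\qquad R=\exp(L^4),\qquad R_2=\exp(L^{21}),\qquad V_0=\exp(\sqrt L/10).\]

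\begin{theorem}\label{dec}
Let $N\ge R_2$, $1\le a\le N$ and $\log a\le e^{\sqrt L}$. Let $\beta_1,\beta_2$ be completely multiplicative of modulus one, let $w$ be $1$-bounded and supported on $[N]$, and put
\[S=\frac1N\sum_n\beta_1(n)\beta_2(n+a)w(n).\]

{\rm(i)} Suppose that
\begin{equation}\label{hyp}
\Big|\sum_{n\in\Z}\prod_{i=1}^{2k}\mathcal C^iw(A_in+B_i)\Big|\le N/R_2
\end{equation}
for all integers $1\le A_i\le R_2$ and $0\le B_i\le R_2+a$ such that $\sum_i(-1)^iA_i^j\ne0$ for every $j\ge1$. Then $S\ll L^{-c}$.

{\rm(ii)} Suppose that $w(n)=\psi(n)\kappa(n)$ with $|\psi|,|\kappa|\le1$, where $\psi:\Z\to\mathbb C$ has period $v\le V_0$, and $\kappa:\R\to\mathbb C$ vanishes off $(0,N]$ and has total variation at most $V_0$. For $t$ coprime to $v$, with inverse $\bar t$ modulo $v$, put
\[w_t(n)=\psi(\bar tn)\kappa(n/t),\qquad S(t)=\frac1{tN}\sum_n\beta_1(n)\beta_2(n+ta)w_t(n).\]
Let $\Delta_T=T^{-1}\sum_{T/2\le t\le3T,\,(t,v)=1}|S(t)|^2$. Then
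\[S\ll L^{-c}+\frac v{\varphi(v)}\max_{e^{\sqrt L}/2\le T\le e^{L^2}}\min\Big(\Delta_T,\ \delta_{\beta_2}\big(10TN,av,e^{\sqrt L/2}\big)\Big)^c.\]
\end{theorem}

We need two tools. Call a set of integers \emph{sifted} if its complement is a union of residue classes to squarefree moduli at most $R$. Call a function \emph{simple} if it is a linear combination of at most $R$ indicators of sifted sets, with coefficients of modulus at most $R$. We write $\mathbf E$ and $\mathbf P$ for mean and probability over a full period. The first tool is a variant of the finite residue comparison in \cite{O1}.

\begin{lemma}\label{sieve}
There is $R_1=\exp(O(\log^5R))$, with $R_1\ge R^5$, such that the following holds. For every simple $\Phi$ there are functions $\phi_m$ $(m\le R_1)$, of period $m$ and bounded by $R_1$, with
\[\E_{z\in I}\Big|\Phi(z)-\sum_m\phi_m(z)\Big|\le1/R\]
for all intervals $I$ of length at least $R_1^4$. In particular $\E_{z\in I}\Phi\Psi=\mathbf E\,\Phi\Psi+O(1/R)$ for every $1$-bounded $\Psi$ of period at most $R$.
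\end{lemma}
\begin{proof}
We use Bazzi's theorem \cite{Ba}: if a Boolean function $F$ is a disjunction of $M$ conjunctions of literals, then there are real polynomials $f^-\le F\le f^+$ of degree $O(\log^2(M/\epsilon))$ with $\E(f^+-f^-)\le\epsilon$ on the uniform cube.

It suffices to approximate within $R^{-3}$ the indicator of a union $\mathcal E$ of classes to squarefree moduli at most $R$. For each prime $p\le R$ let $z_p\in[0,p)$ be the residue of $z$. Choose independent uniform points of $[z_p/p,(z_p+1)/p)$, and let $Y$ list the first $B=\lceil7\log_2R\rceil$ binary digits of each. Thus $Y$ specifies a dyadic interval for each $p$, and $Y$ is uniform when $z$ is.

Put $F^+(Y)=1$ if, for one of the classes $b\bmod m$ forming $\mathcal E$, the dyadic interval of every $p\mid m$ meets $[b_p/p,(b_p+1)/p)$. Define $F^-$ likewise, with ``lies in'' for ``meets''. Then $F^-(Y)\le1_{\mathcal E}(z)\le F^+(Y)$ and $\E(F^+-F^-)\le\sum_pp2^{-B}\le R^{-5}$. Both are disjunctions of $\exp(O(\log^2R))$ conjunctions. So there are polynomials $f^-\le F^-$ and $f^+\ge F^+$ of degree $n=O(\log^4R)$ with $\E(f^+-f^-)\le R^{-4}$.

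Their Walsh expansions have at most $(RB+1)^n$ terms, with coefficients at most $\E|f^\pm|\le2$. The expectation of a Walsh character of degree at most $n$, given $z$, is a $1$-bounded function of period at most $R^n$. Hence $\phi^\pm(z)=\E(f^\pm(Y)\mid z)$ have the required form, and $\phi^-\le1_{\mathcal E}\le\phi^+$. Finally $\E_{z\in I}(\phi^+-\phi^-)\le R^{-4}+O(R_1^3/|I|)\le R^{-3}$.
\end{proof}

The second tool is proved in Appendix \ref{app}.

\begin{proposition}\label{walks}
Let $G$ be a graph on $n$ vertices, without loops or multiple edges, with vertex weights $\rho(y)>0$ and edge weights $b(e)\ge0$. Let each edge carry a vector of $J$ labels, and let $\omega_j(y)$ be the number of distinct $j$-th labels on the edges at $y$. Let $\Lambda,\eta>0$ and suppose that:

{\rm(G1)} $\sum_j\omega_j(y)\le\Lambda J$ for every $y$;

{\rm(G2)} the edges at $y$ with a given label vector have total weight at most $\eta\rho(y)$;

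{\rm(G3)} there is no walk with at least $3$ and at most $2\log_2k+4$ edges in which, for some $j$, the first and last $j$-th labels are equal and no other two are.

\noindent Then the sum of $\prod_{i=1}^{2k}b(e_i)/\rho(y_i)$, over the closed walks of length $2k$ in which for each $j$ no $j$-th label occurs exactly once, is at most $n\big(\eta(24\sqrt\Lambda)^J\big)^{2k}$.
\end{proposition}

We treat the two cases of Theorem \ref{dec} together. In case (i) put $\varepsilon=0$, $v=1$ and $w_t(n)=w(n/t)$. In case (ii) put $\varepsilon=1$. Let $J$ be an integer, and set
\[W=10^7,\qquad1\le J\le\frac{\log L}{20W},\qquad K=4^J,\qquad Q_0=\exp(Le^{-10WJ})\ge e^{\sqrt L}.\]
The primes $q\equiv1\pmod5$ in $[Q_0,e^L]$ that do not divide $av$ have reciprocal sum $\frac52WJ+o(1)$. Choose disjoint sets $\cP_1,\dots,\cP_J$ of them, each with reciprocal sum in $[W,2W]$, and call their elements \emph{active}. The letter $u$ denotes a product of one prime from each $\cP_j$, and $\Omega=\sum_u1/u\ge W^J$. Put $\gamma=\overline{\beta_1\beta_2}$ and
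\[\Sigma_u=S\ \text{ in case (i)},\qquad\Sigma_u=\sum_{t\mid u}\mu(t)\gamma(t)S(t)\ \text{ in case (ii)}.\]

\begin{proposition}\label{key}
We have $\sum_u\Sigma_u/u\ll2^{-J}\Omega$.
\end{proposition}
\begin{proof}
\emph{Step 1: padding and symmetrization.} Let $\cQ$ be the set of primes $p\le e^L$ with $p\not\equiv1\pmod5$. The letter $r$ denotes a squarefree product of such primes. Put
\[\rho(m)=\sum_{r\mid m}3^{\omega(r)}=4^{\omega_{\cQ}(m)},\qquad
\sigma(m,Y)=\sum_{\substack{r\mid m\\Y\le r<2Y}}3^{\omega(r)},\qquad Z=\mathbf E\rho=\sum_r\frac{3^{\omega(r)}}r.\]
For every $r$, expanding the product and using complete multiplicativity gives
\begin{equation}\label{dilate}
\Sigma_u=\frac{\gamma(ru)}N\sum_{m:\,r\mid m}\ \prod_{q\mid u}\Big(1_{q\mid m}-\frac\varepsilon q\Big)\beta_1(m)\beta_2(m+rua)w_u(m/r).
\end{equation}
Call $t=ru$ a \emph{step} if $\log r\le20L$ and $\omega(r)\le10\log L$. By Markov's inequality these $r$ carry at least half of $Z$. It is therefore enough to show
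\begin{equation}\label{goal}
\sum_{\text{steps }t=ru}\frac{3^{\omega(r)}}t\Sigma_u\ll2^{-J}Z\Omega.
\end{equation}

Divide the steps into $O(JL)$ ranges $[D,2D)$, with $D\le e^{21JL}$ a power of two. Let $z$ be uniform in $I_D=(-DN,2DN]\cap\Z$. Let $z'$ be independent of $z$ and uniform modulo the product of the active primes. Put $m=z+xa$ in \eqref{dilate} and average over $x\in[D]$. As $a\le N$, the range $[D,2D)$ contributes to \eqref{goal} exactly
\begin{equation}\label{local}
\frac3D\,\E_{z,z'}\sum_{x\in[D]}\sum_{t}3^{\omega(r)}\xi(x,t)\theta(x,t)\beta_1(z+xa)\beta_2(z+(x+t)a),
\end{equation}
where
\[\xi(x,t)=1_{r\mid z+xa}\prod_{q\mid u}\big(1_{q\mid z+xa}-\varepsilon1_{q\mid z'+xa}\big),\qquad
\theta(x,t)=\frac Dt\gamma(t)w_u\Big(\frac{z+xa}r\Big).\]

\emph{Step 2: deleting edges.} Regard the pairs $\{x,x+t\}$ as the edges of a bipartite graph on $[3D]$. Such an edge has weight $3^{\omega(r)}$, and its $j$-th label is the prime of $\cP_j$ dividing $u$. An active prime $q$ \emph{marks} $y$ if it divides $z+ya$ or $z'+ya$. The edge is \emph{present} if $r\mid z+xa$ and all its labels mark $x$. This is the same condition at either endpoint. We have $|\xi|\le1$, and $\xi=0$ on absent edges.

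Call $y$ \emph{tangled} if, for some $j$, there is a walk $y=y_0,\dots,y_i$ on present edges, with $1\le i\le10\log L$ and with distinct $j$-th labels, such that a further prime of $\cP_j$ marks both $y_0$ and $y_i$. A present edge is \emph{retained} if both its endpoints $y$ satisfy:
\begin{itemize}
\item[(a)] $\omega_{\cQ}(z+ya)\le10\log L$, and at most $10WJ$ primes mark $y$;
\item[(b)] $\sigma(z+ya,D/u)\le K\rho(z+ya)/L$;
\item[(c)] $y$ is not tangled.
\end{itemize}
The retained graph, with vertex weights $\rho(z+ya)$, satisfies (G1)--(G3) with $\Lambda=10W$ and $\eta=K/L$.

Fix $z'$ and at most $2k$ edges. Suppose that a function of $z$ is bounded by $R$ and depends only on which primes of $\cQ\cup\bigcup_j\cP_j$ divide $z+ya$ at each endpoint $y$. Then its product with the indicator that all these edges are retained is simple. Indeed, (a) leaves $\exp(O(kL\log L))\le R$ choices for these sets of primes. Each choice defines a sifted set and decides everything except (c). The failure of (c) is a union of classes to squarefree moduli at most $e^L(2D)^{10\log L}\le R$. The indicator that an edge is present is also simple.

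We claim that
\begin{equation}\label{loss}
\sum_D\frac1D\sum_{x,t}3^{\omega(r)}\,\E_{z,z'}1_{\{x,x+t\}\text{ is present and not retained}}\ll2^JZ\Omega/K.
\end{equation}
By Lemma \ref{sieve} we may let $z$ run over a full period, at a cost of $O(1/R)$ per edge, which is negligible. Different primes are now independent. The labels of $u$ all mark a given endpoint with probability at most $2^J/u$. So for (a) and (b) it suffices to bound by $O(Z/K)$ the weighted sum over $r$ of the conditional probabilities.

For the first part of (a) this sum is at most
\[2^{-10\log L}\,\mathbf E\,8^{\omega_{\cQ}(m)}\le L^{-6}Z\prod_{p\in\cQ}(1+4/p)\ll ZL^{-2}.\]
The number of marks other than the $J$ labels has mean at most $4WJ$. So for the second part of (a) the sum is at most $Z\exp(J+4(e-1)WJ-10WJ)\le Ze^{-2WJ}$. For (b) it is at most $(L/K)\,\mathbf E\sum_D\sigma(m,D/u)^2/\rho(m)$. Majorizing the condition $|\log(r/r')|\le\log2$ by the Fej\'er kernel, we get
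\begin{align*}
\mathbf E\sum_D\frac{\sigma(m,D/u)^2}{\rho(m)}&\ll\int_{-1}^1\mathbf E\prod_{p\in\cQ,\,p\mid m}\frac{|1+3p^{i\tau}|^2}4\,d\tau\\
&\ll Z\int_{-1}^1\exp\Big(-\frac32\sum_{p\in\cQ}\frac{1-\cos(\tau\log p)}p\Big)d\tau\ll\frac ZL.
\end{align*}
Here the last sum over $p$ is $\frac34\log(1+L|\tau|)+O(1)$ by the prime number theorem modulo $5$, and $\frac32\cdot\frac34>1$.

It remains to treat (c). A walk from $y$ is determined by its steps $t_1,\dots,t_i$. It is present with probability at most $2^{\omega(M)}/M$, where $M$ is their least common multiple. Since $\omega(M)\ll\log^2L$, each $M$ arises from $\exp(O(\log^3L))$ tuples, and $\sum_M2^{\omega(M)}/M\ll L^2$. There are two cases.
\begin{itemize}
\item If $y_i\ne y_0$, a further prime $q\in\cP_j$ marks both with probability at most $2/q$ when $q\mid y_i-y_0$, and at most $2/q^2$ otherwise, because $q\nmid a$. These probabilities sum to $O(L^2e^{-\sqrt L})$.
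\item If $y_i=y_0$, the last $j$-th label $q$ is determined by $(t_1,\dots,t_{i-1},t_i/q)$ and divides none of these numbers. We sum over this tuple as above and gain the factor $2/q\le2e^{-\sqrt L}$.
\end{itemize}
Hence $\mathbf P(y\text{ is tangled})\le e^{-\sqrt L/2}$. At a vertex satisfying (a) the present edges have total weight at most $4^{10\log L}2^{10WJ}\le L^{15}$. This proves \eqref{loss}.

\emph{Step 3: walks with a non-repeated label.} Let $A$ be the matrix with entries
\[A(x,x+t)=\frac{3^{\omega(r)}\xi(x,t)\theta(x,t)}{\sqrt{\rho(z+xa)\rho(z+(x+t)a)}}\qquad(x\in[D])\]
on retained edges, and zero elsewhere. Expand $\operatorname{tr}(AA^*)^k$ as a sum over at most $(3D)^{2k}\le R^{1/3}$ closed walks. Fix one, with edges $\{x_i,x_i+t_i\}$ and $t_i=r_iu_i$. Its term is $\Phi(z,z')\Theta(z)$, where $\Theta$ is the product of the factors $\theta$, conjugated alternately. We have $|\Phi|,|\Theta|\le1$, and $\Phi(\cdot,z')$ is simple. We claim that if an active prime $q$ divides exactly one $t_i$, then
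\begin{equation}\label{single}
\E_{z,z'}\Phi\Theta\ll1/R.
\end{equation}

In case (i), replace $\Phi$ by $\sum_m\phi_m$ using Lemma \ref{sieve}. For each $m$, split $z$ into classes modulo $M=mt_1\cdots t_{2k}\le RR_1$. The function $\Theta$ is supported in $I_D$. On each class it vanishes or is a $1$-bounded multiple of a product as in \eqref{hyp}, with $A_i=M/t_i$ and $0\le B_i\le M+a$. One $A_i$ has smaller $q$-adic valuation than all the others, so $\sum_i(-1)^iA_i^j\ne0$ for every $j\ge1$. Thus the mean is $O(1/R+RR_1^3/R_2)=O(1/R)$.

In case (ii), write $\Theta=\Psi\Xi$. Here $\Psi$ collects the factors $\psi$ and the conditions $r_i\mid z+x_ia$. It has period $vr_1\cdots r_{2k}\le R$, which is coprime to $q$. The factor $\Xi$ has variation at most $2kV_0$. Now interchange the residues of $z$ and $z'$ modulo $q$, keeping all other prime power residues fixed. This preserves all marks, and hence the retained graph. It also preserves $\rho$ and $\Psi$. It changes the sign of exactly one factor $\xi$. So $\Phi\Psi$ has mean zero over a full period in $(z,z')$. Cut $I_D$ into intervals of length between $R_1^4$ and $3R_1^4$. Replacing $\Xi$ by a constant on each costs $O(kV_0R_1^4/N)$, and Lemma \ref{sieve} then gives \eqref{single}.

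\emph{Step 4: conclusion.} Put $B=(K/L)(76\sqrt W)^J$, so that $B^{2k}\ge R^{-1/3}$. By Proposition \ref{walks}, the other walks contribute at most $3DB^{2k}$ for every $z,z'$. Hence $\E\|A\|^{2k}\le4DB^{2k}\le(2B)^{2k}$, where $\|A\|$ is the operator norm.

Let $Y$ be the sum of $\rho(z+ya)$ over those $y\in[3D]$ with $\omega_{\cQ}(z+ya)\le10\log L$. Then $Y\le3DL^{14}$, and $\E Y\ll DZ$ by Lemma \ref{sieve}. The retained part of \eqref{local} is at most
\[\frac3D\,\E\big(\|A\|Y\big)\le\frac3D\big(\E\|A\|^{2k}Y\big)^{1/2k}(\E Y)^{1-1/2k}\ll BZ.\]
Sum over $D$ and add \eqref{loss}. The left side of \eqref{goal} is
\[\ll Z\Omega\big(2^{-J}+J(304/\sqrt W)^J\big)\ll2^{-J}Z\Omega.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{dec}]
For (i), take $J$ as large as possible. In case (ii) we have $S=S(1)$, so Proposition \ref{key} gives
\begin{equation}\label{rough}
S\ll2^{-J}+\sideset{}{'}\sum_{Q_0\le t\le e^{JL}}\frac{|S(t)|}t,
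\end{equation}
where the dash restricts $t$ to be coprime to $v$ and free of primes below $Q_0$. We remove the last condition by a fourth moment argument, as in \cite{Pi,O1}.

Fix a dyadic range $[T,2T)$ with $T\ge Q_0/2$. Put $H=\lfloor T/V_0^3\rfloor\ge\max(T^{1/2},e^{\sqrt L/2})$. Cover the integers of this range coprime to $v$ by $O(T/H)$ disjoint progressions $\{t_0+vl:l\in[H]\}$. Set
\[B_{t_0}(l)=\frac1{TN}\sum_n\beta_1(n)w_{t_0}(n)\beta_2(n+t_0a+lav)\qquad(|l|\le2H).\]
Since $\sum_n|\kappa(n/t)-\kappa(n/t_0)|\ll V_0(N|t-t_0|+1)$, we have
\begin{equation}\label{freeze}
B_{t_0}(l)=\frac tTS(t)+O(1/V_0)\qquad(t=t_0+vl).
\end{equation}
Let $F=\beta_21_{[1,10TN]}$ and $G=(\beta_1w_{t_0})(\cdot-t_0a)$. Let $\nu$ be the image of the measure $(TN)^{-1}\hat F(\xi)\hat G(-\xi)\,d\xi$ under $\xi\mapsto av\xi$. Then $B_{t_0}(l)=\int e(-l\theta)\,d\nu(\theta)$, and $\nu$ has total variation $O(1)$.

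Let $\mathcal L$ be the set of $l\in[H]$ with $t_0+vl$ free of primes below $Q_0$, and put $\pi_0=v/(\varphi(v)\log Q_0)$. By the upper bound sieve, $|\mathcal L\cap(\mathcal L+m)|\ll H\pi_0^2m/\varphi(m)$ for $m\ge1$. Hence $\|\hat g\|_4\ll\pi_0H^{3/4}$ for every $1$-bounded $g$ supported on $\mathcal L$. The function $f(l)=(1-|l|/2H)_+B_{t_0}(l)$ has $\|\hat f\|_1\ll1$. Choosing $g$ suitably, we get
\[\sum_{l\in\mathcal L}|B_{t_0}(l)|\le2\|\hat g\|_4\|\hat f\|_{4/3}\le2\|\hat g\|_4\|\hat f\|_1^{1/2}\|f\|_2^{1/2}\ll\pi_0H^{3/4}\Big(\sum_{|l|\le2H}|B_{t_0}(l)|^2\Big)^{1/4}.\]
So the range $[T,2T)$ contributes $O(1/V_0+\pi_0\Gamma_T^{1/4})$ to \eqref{rough}, where
\[\Gamma_T=\frac1T\sum_{t_0}\sum_{|l|\le2H}|B_{t_0}(l)|^2.\]

By \eqref{freeze}, $\Gamma_T\ll\Delta_T+V_0^{-2}$. Next divide the circle into $H$ equal arcs $I$. The Fej\'er kernel and the Cauchy--Schwarz inequality give
\[\sum_{|l|\le2H}|B_{t_0}(l)|^2\ll H\sum_I|\nu|(I)^2\ll H\delta_{\beta_2}(10TN,av,H),\]
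so also $\Gamma_T\ll\delta_{\beta_2}(10TN,av,e^{\sqrt L/2})$. Let $\Delta$ be the maximum over $T$ of the minimum in the theorem. Summing over the $O(JL)$ dyadic ranges gives
\[S\ll2^{-J}+Je^{10WJ}\frac v{\varphi(v)}\Delta^{1/4}.\]
Take the largest admissible $J$ with $e^{11WJ}\le\Delta^{-1/4}$. If there is none, the claim is trivial.
\end{proof}

\section{Proofs of Theorems \ref{ineq} and \ref{var}}\label{sec3}
Both theorems come from the following estimate. It is a two-point analogue of the bound of Montgomery and Vaughan \cite{MV} for exponential sums with multiplicative coefficients.

\begin{theorem}\label{corr}
Let $d\ge1$, $N\ge3$ and $1\le a\le N$. Let $I\subseteq[1,N]$ be an interval, let $P\in\R[x]$ have degree at most $d$, and let $\beta_1,\beta_2$ be $1$-bounded multiplicative functions. Then
\[\frac1N\sum_{n\in I}\beta_1(n)\beta_2(n+a)e(P(n))\ll V_N(P)^{-c}+(\log N)^{-c},\]
where $c>0$ and the implied constant depend only on $d$. If $\beta_2(p)=-1$ for all primes $p$, the term $V_N(P)^{-c}$ can be omitted for $a\le(\log N)^{1/2000}$, and using {\rm QRH} for all $a\le N$.
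\end{theorem}

\subsection{Reduction to major and minor arcs}
\begin{lemma}\label{reduce}
Let $w$ be $1$-bounded and supported on $[N]$, let $1\le a\le N$ and $Y\ge1$, and let $\beta_1,\beta_2$ be $1$-bounded and multiplicative. Then
\[\frac1N\sum_n\beta_1(n)\beta_2(n+a)w(n)\ll Y^{-1/4}+\frac{Y^4}N\sup\Big|\sum_n\beta_1^*(n)\beta_2^*(n+a)w(n)e(bn/m)\Big|.\]
The supremum is over integers $1\le b\le m\le Y^5$ and completely multiplicative $\beta_i^*$ of modulus one. If $\beta_2(p)=-1$ for all $p$, only $\beta_2^*=\lambda$ is needed.
\end{lemma}
\begin{proof}
The sum is affine in each value $\beta_i(p)$, the values at higher prime powers being fixed. By convexity we may assume $|\beta_i(p)|=1$. Let $\beta_i^*$ be completely multiplicative and equal to $\beta_i$ at primes. Then $\beta_i(n)=\beta_i^*(n)\sum_{m\mid n}g_i(m)$, where $g_i$ is multiplicative, $g_i(p)=0$ and $|g_i(p^j)|\le2$. In particular $\sum|g_i(m)|m^{-3/4}\ll1$. Restricting to $m\le M$ changes $\beta_i$ by $O(M^{-1/4})$ in mean on $[2N]$. The restricted divisor sum is a combination of the phases $e(bn/m)$, $m\le M$, whose coefficients have absolute sum $O(M^{3/4})$. Apply this to $\beta_1$ with $M=Y$, and then to $\beta_2$ with $M=Y^4$.
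\end{proof}

We have $V_N(P+bx/m)\ge V_N(P)/m$. Take $Y$ to be a small power of $\min(V_N(P),\log N)$, or of $\log N$ for the last assertion. Then it suffices to prove Theorem \ref{corr} for completely multiplicative $\beta_i$ of modulus one, and for large $N$. Put
\[w=e(P)1_I,\qquad V=V_N(P),\qquad L_1=(\log N)^{1/25},\]
and let $S$ be as in Theorem \ref{dec}. The \emph{major arc case} is $V\le\exp(L_1^{1/3})$, and the \emph{minor arc case} is its complement. In both we use Weyl's inequality in the following standard form (see \cite[Proposition 4.3]{GT}).

\begin{lemma}\label{weyl}
Let $0<\epsilon\le1/2$ and $X\ge1$. Suppose that $|\sum_ne(\sum_{j\le d}\gamma_jn^j)|\ge\epsilon X$, where $n$ runs over a subinterval of $[-X,X]$. Then there is a positive integer $m\le\epsilon^{-O(1)}$ with $\|m\gamma_j\|\le\epsilon^{-O(1)}X^{-j}$ for $1\le j\le d$.
\end{lemma}

\subsection{The major arc case}
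Let $v$ attain the minimum that defines $V$. Write $\alpha_j=b_j/v+\eta_j$, with $b_j$ an integer nearest to $v\alpha_j$. Then
\[V=v\max\big(1,\max_jN^j|\eta_j|\big),\]
and $\gcd(v,b_1,\dots,b_d)=1$ by minimality. Theorem \ref{dec}(ii) applies with $L=L_1$ and
\[\psi(n)=e\Big(\sum_{j\ge1}b_jn^j/v\Big),\qquad\kappa(x)=1_I(x)\,e\Big(\alpha_0+\sum_{j\ge1}\eta_jx^j\Big).\]
Since $v/\varphi(v)\ll\log2V$, the next lemma gives $S\ll V^{-c}+(\log N)^{-c}$.

\begin{lemma}\label{four}
For every $T$ in Theorem \ref{dec}{\rm(ii)} we have $\Delta_T\ll V^{-c}$.
\end{lemma}
\begin{proof}
We may assume that $V$ is large. Put $X=TN$. Since $|S(t)|\le1$, there are $|c_t|\le1$ with
\[XT\Delta_T\ll\Big|\sum_tc_t\sum_n\beta_1(n)\beta_2(n+ta)w_t(n)\Big|.\]
Apply the Cauchy--Schwarz inequality in the variable $n+ta$, which removes $\beta_2$. Apply it again in the variables $n$ and $t_1-t_2$, which removes $\beta_1$. We obtain
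\begin{equation}\label{cycle}
\Delta_T^4\ll\frac1{T^3}\sum_{t_1+t_3=t_2+t_4}\frac1X\Big|\sum_n\prod_{i=1}^4\mathcal C^iw_{t_i}(n+B_i)\Big|.
\end{equation}
Here $B_1=B_4=0$ and $B_2=B_3=(t_1-t_2)a\ll X$, and the $t_i\in[T/2,3T]$ are coprime to $v$.

The inner sum is a Weyl sum over a subinterval of $[1,3X]$. Its coefficient of $n^j$ is $\gamma_j'+\gamma_j''$, where
\begin{align*}
v\gamma_j'&=\sum_{l\ge j}b_l\binom lj\sum_i(-1)^i\,\bar t_i^{\,l}B_i^{l-j}\in\Z,\\
X^j\gamma_j''&=\sum_{l\ge j}N^l\eta_l\binom lj\sum_i(-1)^i(t_i/T)^{-l}(B_i/X)^{l-j}\ll V.
\end{align*}
Suppose that this sum exceeds $XV^{-c_1}$, with $c_1$ small. By Lemma \ref{weyl} there is $m\le V^{1/10}$ with $\|m(\gamma_j'+\gamma_j'')\|\le V^{1/10}X^{-j}$. Then $\|m\gamma_j'\|<1/v$. So $m\gamma_j'\in\Z$ and $X^j|\gamma_j''|\le V^{1/10}$ for $1\le j\le d$.

Both displayed linear systems are triangular. With $\mathbf t=(t_1,t_2,t_3)$ and $t_4=t_1-t_2+t_3$, put
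\[\Pi(\mathbf t)=\prod_{j=1}^d\Big((t_1t_2t_3t_4)^j\sum_i(-1)^it_i^{-j}\Big).\]
This integer polynomial depends only on $d$, and $\Pi(1,2,3)\ne0$ by convexity. Modulo $v$, the first determinant is a unit times $\Pi(\mathbf t)$. The second has size comparable to $|\Pi(\mathbf t/T)|$. Cramer's rule gives
\[v\mid m\Pi(\mathbf t),\qquad|\Pi(\mathbf t/T)|\max_lN^l|\eta_l|\ll V^{1/10}.\]
Thus $\gcd(v,\Pi(\mathbf t))\ge V^{2/5}$ if $v\ge V^{1/2}$, and $\Pi(\mathbf t/T)\ll V^{-2/5}$ otherwise.

A fixed nonzero integer polynomial vanishes modulo $q$ on a proportion $O(q^{-c})$ of the residues. It is at most $\epsilon$ in absolute value on a proportion $O(\epsilon^c)$ of a fixed cube. Since $V\le T$ and $v$ has $V^{o(1)}$ divisors, only $O(T^3V^{-c})$ triples qualify. The lemma follows from \eqref{cycle}.
\end{proof}

Now let $\beta_2=\lambda$. To omit $V^{-c}$ we may assume $v\le V\le(\log N)^{1/2000}$. We use the second bound in Theorem \ref{dec}(ii), together with the following lemma for $X=10TN$, $b=av$ and $\log H=\frac12(\log N)^{1/50}$. Part (i) saves a power of $\log N$ when $a\le(\log N)^{1/2000}$, and part (ii) does so for all $a\le N$.

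\begin{lemma}\label{liou}
Let $100\le H\le\exp(\sqrt{\log X})$ and $1\le b\le X/H$.

{\rm(i)} $\delta_\lambda(X,b,H)\ll b\big(\log\log H/\log H+(\log X)^{-1/700}\big)$.

{\rm(ii)} Using {\rm QRH}, $\delta_\lambda(X,b,H)\ll\log\log X/\log H$.
\end{lemma}
\begin{proof}
Let $E=\{\xi:\|b\xi-\theta\|\le1/H\}$, a union of $b$ arcs of length at most $2/H$. For (i), apply Gallagher's lemma on each arc. Then use \cite[Theorem 1.3]{MRT}, which states that for $10\le H\le X$,
\[\sup_\alpha\int_0^X\Big|\sum_{x\le n\le x+H}\lambda(n)e(\alpha n)\Big|dx\ll HX\Big(\frac{\log\log H}{\log H}+\frac1{(\log X)^{1/700}}\Big).\]

For (ii) we may assume $H\ge(\log X)^{2000}$. We use Ramar\'e's identity as in \cite{MR,MRT}. Let $\cR$ be the set of primes in $[(\log X)^{100},H^{1/10}]$ not dividing $b$. Put $g(n)=\lambda(n)/(1+\omega_{\cR}(n))$ and $Y=(\log X)^5$. Divide $\cR$ into $O(\log^2X)$ blocks, each inside an interval $[Q,Q+Q/\log X]$ with $Q\in\cR$. Set
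\[g_Q=g1_{[1,X/Q]},\qquad f_Q(n)=\sum_{p\text{ in the block}}g_Q(n/p).\]
Then $\sum_Q|f_Q|\le1$. Also $\lambda1_{[1,X]}=-\sum_Qf_Q$, except at integers with no prime factor in $\cR$, those with a repeated one, and those in $(X,X+X/\log X]$. By the sieve there are $O(X\log\log X/\log H)$ exceptions. So it suffices to prove
\begin{equation}\label{block}
\int_E|\hat f_Q|^2\ll X/Y.
\end{equation}

Suppose first that $\|m\theta\|>4Q/H$ for all $1\le m\le Y$. Multiplication by $p$ is injective on $E$, since $p\nmid b$ and $1/p>2/H$. If $pE$ meets $p'E$, then $\|(p-p')\theta\|\le4Q/H$. So each point lies in $O(Q/Y)$ of the sets $pE$, and
\[\int_E|\hat f_Q|^2\le Q\sum_p\frac1p\int_{pE}|\hat g_Q|^2\ll\frac QY\cdot\frac XQ.\]

Otherwise take such an $m$ with $\|m\theta\|\le4Q/H$, and put $b'=mb$. Then $b'$ has no prime factor in $\cR$, and $\|b'\xi\|\le H^{-1/2}$ on $E$. Put $\epsilon=H^{1/4}b'/X\le1$. A \emph{cell} is a set $\{n\equiv n_0\ (\mathrm{mod}\ b'):x\le\log n<x+\epsilon\}$. The cells with $x\in x_0+\epsilon\Z$ partition $\mathbb N$, and those meeting $[1,2X]$ have $O(H^{1/4})$ elements. A unit vector $\phi\in\ell^2(\Z)$ with Fourier support in $E$ has $\|\phi(\cdot+b')-\phi\|_2\ll H^{-1/2}$. On these cells it therefore differs from its cell averages by $O(H^{-1/4})$ in $\ell^2$. By duality,
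\[\int_E|\hat f_Q|^2\ll XH^{-1/2}+\sum_{\text{cells }C}\frac1{|C|}\Big|\sum_{n\in C}f_Q(n)\Big|^2.\]
Cells with $e^x\le X/Y$ or $(n_0,b')>\sqrt X$ contribute $O(X/Y)$ trivially. The others have $\gg\epsilon X/(Yb')$ elements. Averaging over $x_0\in[0,\epsilon)$, we see that \eqref{block} follows from $\mathcal I(f_Q)\ll\epsilon^2X^2/(b'Y^2)$, where
\begin{align*}
\mathcal I(f)&=\sum_{\substack{n_0\bmod b'\\(n_0,b')\le\sqrt X}}\int_\R\Big|\sum_{\substack{n\equiv n_0\ (b')\\x\le\log n<x+\epsilon}}f(n)\Big|^2dx\\
&=\sum_{\substack{b_0\mid b'\\b_0\le\sqrt X}}\frac1{2\pi\varphi(b'/b_0)}\sum_{\chi\bmod b'/b_0}\int_\R\Big|\frac{e^{i\epsilon\tau}-1}\tau\Big|^2\Big|\sum_nf(b_0n)\chi(n)n^{-i\tau}\Big|^2d\tau.
\end{align*}

For $f=f_Q$ the last sum factors as $\sum_p\chi(p)p^{-i\tau}\cdot\sum_ng_Q(b_0n)\chi(n)n^{-i\tau}$. The range $|\tau|>X^{10}$ contributes $O(1)$, which is acceptable. By QRH and the usual contour shift,
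\[\sum_{p\le x}\chi(p)p^{-i\tau}\ll1_{\chi\text{ principal}}\frac x{1+|\tau|}+x^{9/10}\log^2X\qquad(x\le X,\ |\tau|\le X^{10}).\]
So the first factor is $O(Q/Y)$ unless $\chi$ is principal and $|\tau|\le Y$. Where this bound holds, the contribution is $\ll(Q/Y)^2\mathcal I(g_Q)$. That is acceptable, because trivially
\[\mathcal I(g_Q)\ll\Big(1+\frac{\epsilon X}{Qb'}\Big)\frac{\epsilon X}Q\ll\frac{\epsilon^2X^2}{Q^2b'}.\]

Finally let $\chi$ be principal and $|\tau|\le Y$. We have
\[g(b_0n)\chi(n)=\lambda(b_0)\int_0^1\lambda(n)\chi(n)z^{\omega_{\cR}(n)}dz.\]
The integrand is a Dirichlet convolution $\lambda*\zeta_z$, where $0\le\zeta_z\le1$ and $\zeta_z$ is supported on squarefree products of primes that lie in $\cR$ or divide $b'$. Rankin's trick with exponent $(\log X)^{-1/2}$ gives $\sum_{n>X^{1/5}}\zeta_z(n)/n\ll(\log X)^{-10}$. For $n\le X^{1/5}$ we apply the prime number theorem for $\lambda$, noting that $X/(Qb_0)\ge X^{2/5}$. Thus the second factor is $O(X(Qb_0)^{-1}(\log X)^{-10})$. This range contributes
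\[\ll\frac{\epsilon^2X^2Y}{(\log X)^{20}}\sum_{b_0\mid b'}\frac1{b_0^2\varphi(b'/b_0)}\ll\frac{\epsilon^2X^2}{b'(\log X)^{13}},\]
and \eqref{block} follows.
\end{proof}

\subsection{The minor arc case}
Take $L=L_1^{1/75}$, so that $V>\exp(L^{25})$. Suppose that \eqref{hyp} fails. Its left side is a Weyl sum over a subinterval of $[-2N,2N]$, with coefficients
\[\gamma_j=\sum_{l\ge j}m_{jl}\alpha_l,\qquad m_{jl}=\binom lj\sum_i(-1)^iA_i^jB_i^{l-j}\ll R_2^{O(1)}N^{l-j}.\]
The $m_{jl}$ are integers, and $m_{jj}\ne0$ for $j\ge1$. Lemma \ref{weyl} gives $m\le R_2^{O(1)}$ with $\|m\gamma_j\|\le R_2^{O(1)}N^{-j}$. Solving from $j=d$ downwards, we get
\[\|m\,m_{11}\cdots m_{dd}\,\alpha_j\|\le R_2^{O(1)}N^{-j}\qquad(1\le j\le d).\]
Hence $V\le\exp(O(L^{21}))$, a contradiction. So Theorem \ref{dec}(i) gives $S\ll(\log N)^{-c}$. This completes the proof of Theorem \ref{corr}.\qed

\subsection{Deduction of the two theorems}
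\begin{proof}[Proof of Theorem \ref{var}]
Expand the square. The diagonal gives the main term of (ii), which for $\mu$ is $6/(\pi^2h)+O(N^{-1/2})$. A pair $l<l'$, with $a=(l'-l)s$, contributes twice the real part of
\[\frac1{h^2N}\sum_{ls<n\le N+ls}\overline{\beta(n)}\beta(n+a)e\big(P(n+a)-P(n)\big).\]
Each $a$ comes from at most $h$ pairs. Apply Theorem \ref{corr} with $2N$ in place of $N$, noting that $V_{2N}\ge V_N$. This proves (ii). It also proves (i) using QRH, and without it when $hs\le(\log N)^{1/2000}$.

There remains the case $s\le h_0<h$, where $h_0=(\log N)^{1/4000}$. Cut $[h]$ into intervals of length between $h_0/3$ and $h_0$. By the same expansion, the average over each has mean square $O((\log N)^{-c})$. By convexity, both sides of (i) are $O((\log N)^{-c})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ineq}]
Let $f=\mu\,e(P)1_{[N]}$. By Theorem \ref{corr}, $\sum_nf(n+a)\overline{f(n)}\ll N(\log N)^{-c}$ for every $a\ne0$. We may assume $g\ne0$. Put
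\[\epsilon=\frac{\|g(\cdot+s)-g\|_2}{\|g\|_2}\in(0,2],\qquad\phi(\xi)=\frac{\epsilon^2}{\epsilon^2+|e(s\xi)-1|^2}.\]
The function $\phi$ is a multiple of a dilated Poisson kernel. Its Fourier coefficients are nonnegative with sum $1$, and its mean is $\epsilon/\sqrt{\epsilon^2+4}\le\epsilon/2$. Hence
\[\Big|\sum_nf(n)g(n)\Big|^2\le\int|\hat f|^2\phi\cdot\int\frac{|\hat g|^2}\phi\le\Big(\frac\epsilon2\|f\|_2^2+O\big(N(\log N)^{-c}\big)\Big)\cdot2\|g\|_2^2.\]
Since $\|f\|_2^2=6N/\pi^2+O(\sqrt N)$, the inequality follows.

For sharpness, take $g=\sum_{l\in\Z}z^{|l|}\overline{f(\cdot+ls)}$ with $0<z<1$. As $N\to\infty$, the ratio of the left side to the right side tends to $(1+z)/\sqrt{2(1+z^2)}$. This tends to $1$ as $z\to1$.
\end{proof}

\section{Proof of Theorem \ref{dyn}}
QRH is not used in this section.

\begin{lemma}\label{nil}
Let $(X_1,T_1)$ be as in Theorem \ref{dyn}, let $\vartheta(n)=f(T_1^nx_1)$ with $f\in C(X_1)$, and fix $a\ge1$. Then $\sum_{n\le N}\mu(n)\mu(n+a)\vartheta(n)=o(N)$. If $\vartheta$ has mean zero along every arithmetic progression, then $\sum_{n\le N}\beta_1(n)\beta_2(n+a)\vartheta(n)=o(N)$ uniformly over $1$-bounded multiplicative $\beta_1,\beta_2$.
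\end{lemma}
\begin{proof}
The sequence $\vartheta$ is a nilsequence, where uniform limits are allowed. In the affine case this holds because, for a character $f$, it is a polynomial phase on each residue class to a suitable modulus \cite[Section 2]{LS}.

We use the following facts from \cite[Section 5]{TT}. A nilcharacter $\chi$ of degree $j\ge1$ is a unit-vector-valued nilsequence with a vertical frequency. It has a symbol $[\chi]$ in an abelian group. Tensor products add symbols, conjugation negates them, and $[\chi(A\,\cdot+B)]=A^j[\chi]$. One calls $\chi$ irrational if $[\chi]$ has infinite order, and then $\chi$ has mean zero. Every nilsequence is a uniform limit of sums of a periodic sequence and a linear combination of components of irrational nilcharacters.

It follows that irrational nilcharacters have mean zero along every progression. So in the second assertion the periodic part is bounded by the error of approximation. In the first, it is handled by Theorem \ref{corr} with $P$ linear. By Lemma \ref{reduce} it remains to show that the sum $S$ of Theorem \ref{dec} tends to zero, uniformly in $\beta_1,\beta_2$, for
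\[w(n)=\chi_1(n)e(bn/m)1_{[N]}(n),\]
where $b,m$ are fixed and $\chi_1$ is a component of an irrational nilcharacter $\chi$ of degree $j$.

Fix $L$. There are finitely many conditions \eqref{hyp}, independent of $N$. In each, $n$ runs over an interval of length at most $N$ with bounded left endpoint. The summand is a periodic sequence times a component of a nilcharacter with symbol $\big(\sum_i(-1)^iA_i^j\big)[\chi]$. This symbol has infinite order, so the sum is $o(N)$. Hence $S\ll L^{-c}$ for all large $N$ by Theorem \ref{dec}(i). Now let $L\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dyn}]
In (i) we may take $F=f_1\otimes f_2$ by the Stone--Weierstrass theorem, and we put $\beta=\mu$. In (ii) we let $\beta$ depend on $N$. Put
\[\vartheta(n)=f_1(T_1^nx_1),\qquad f=\beta\vartheta,\qquad g(n)=\overline{f_2(T_2^nx_2)}.\]
For a bounded sequence $u$, the measure $\sigma_{u,N}=N^{-1}|\sum_{n\le N}u(n)e(-n\xi)|^2d\xi$ satisfies
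\[\int e(a\xi)\,d\sigma_{u,N}=\frac1N\sum_{n\le N}u(n+a)\overline{u(n)}+O(a/N)\qquad(a\ge0).\]
Suppose that $N^{-1}|\sum_{n\le N}f(n)\overline{g(n)}|$ stays away from zero along a sequence $N\to\infty$. Pass to a subsequence along which the empirical measures of $x_2$ converge, and $\sigma_{\beta,N},\sigma_{f,N},\sigma_{g,N}$ converge weakly to $\sigma_\beta,\sigma_f,\sigma_g$. By hypothesis $\sigma_g$ is singular.

In case (i), apply Lemma \ref{nil} to $\vartheta(n+a)\overline{\vartheta(n)}$. It shows that $\sigma_f$ is a multiple of Lebesgue measure. In case (ii), let $\sigma$ be the spectral measure of $f_1$. By unique ergodicity of the powers of $T_1$, the sequence $\vartheta(n+a)\overline{\vartheta(n)}-\int e(a\xi)\,d\sigma$ has mean zero along every progression. By Lemma \ref{nil}, $\sigma_f$ and $\sigma_\beta*\sigma$ have the same Fourier coefficients at all $a\ne0$. In both cases $\sigma_f$ is absolutely continuous.

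So for each $\epsilon>0$ there is a continuous $0\le\phi\le1$ with $\int\phi\,d\sigma_f<\epsilon$ and $\int(1-\phi)\,d\sigma_g<\epsilon$. By Parseval's identity and the Cauchy--Schwarz inequality,
\[\frac1N\Big|\sum_{n\le N}f(n)\overline{g(n)}\Big|\le\|g\|_\infty\Big(\int\phi\,d\sigma_{f,N}\Big)^{1/2}+\|f\|_\infty\Big(\int(1-\phi)\,d\sigma_{g,N}\Big)^{1/2}.\]
The right side is $O(\sqrt\epsilon)$ for large $N$ in the subsequence, a contradiction.
\end{proof}

\appendix
\section{Proof of Proposition \ref{walks}}\label{app}
Consider one of the walks $e_1,\dots,e_{2k}$ to be counted. Let $U_j(i)$ be the set of $j$-th labels that occur both among $e_1,\dots,e_i$ and among $e_{i+1},\dots,e_{2k}$. Then $|U_j(i)|\le k$ and $U_j(0)=U_j(2k)=\emptyset$. Write $U=U_j(i-1)$ and $U'=U_j(i)$, and let $q$ be the $j$-th label of $e_i$. Since $q$ occurs at least twice, the move has one of three \emph{types}:
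\[q\notin U,\ U'=U\cup\{q\};\qquad q\in U=U';\qquad q\in U,\ U'=U\setminus\{q\}.\]

Fix $j$ and a type, and form a bipartite graph. Each side is a copy of the set of pairs $(y,U)$, where $y$ is a vertex of $G$ and $U$ is a set of at most $k$ $j$-th labels. Join a source $(y,U)$ to a target $(y',U')$, with label $q$, if $yy'$ is an edge of $G$ with $j$-th label $q$ and $(U,U',q)$ has the chosen type.

\begin{lemma}\label{peel}
Every nonempty induced subgraph of this bipartite graph has a node whose edges carry at most two distinct labels.
\end{lemma}
\begin{proof}
Suppose not, and put $m=\lfloor\log_2k\rfloor+2$. Then a complete binary tree of depth $m$ can be mapped homomorphically into the subgraph so that adjacent edges get different labels. In fact all its edges get different labels. Otherwise two edges with the same label, at minimal distance, would span a path whose projection to $G$ violates (G3).

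On at least one side of the bipartite graph, the set $U$ of a node contains the labels of all its edges. The nodes at depth $m-2$, or those at depth $m-1$, lie on that side. They have at least $2^{m-1}$ downward edges in all. The set at any node differs from the set at the root only by labels on the path between them. So the labels of all these downward edges belong to the set at the root. This is impossible, since $2^{m-1}>k$.
\end{proof}

Remove nodes one at a time using Lemma \ref{peel}, and assign to each node the at most two labels that it meets when removed. The label of every edge is then assigned to one of its ends. Call the edge \emph{forward} if its label is assigned to its source, and \emph{backward} otherwise.

Define a matrix $\mathsf T$ on the states $(y,U_1,\dots,U_J)$. Its entry from $(y,\mathbf U)$ to $(y',\mathbf U')$ is $b(yy')/\sqrt{\rho(y)\rho(y')}$ if $yy'$ is an edge and the move in each coordinate has one of the three types. All other entries are zero. The sum to be estimated is at most
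\[\sum_y\mathsf T^{2k}\big((y,\emptyset,\dots,\emptyset),(y,\emptyset,\dots,\emptyset)\big)\le n\|\mathsf T\|^{2k}.\]

Split $\mathsf T$ into $6^J$ matrices according to the type and direction in each coordinate. Consider one of them, and let $F$ be its set of forward coordinates. By (G1) and the inequality $x\le e^x$, the number of label vectors available from a given source state is at most
\[2^{|F|}\prod_{j\notin F}\omega_j(y)\le2^{|F|}e^J\Lambda^{J-|F|}.\]
Likewise at most $2^{J-|F|}e^J\Lambda^{|F|}$ are available at a given target state. Either state, together with the edge of $G$, determines the other. By (G2), Schur's test with the weights $\sqrt{\rho(y)}$ bounds the norm of this matrix by $\eta(e\sqrt{2\Lambda})^J$. Therefore
\[\|\mathsf T\|\le\eta\big(6e\sqrt{2\Lambda}\big)^J\le\eta\big(24\sqrt\Lambda\big)^J,\]
which proves the proposition.\qed

\begin{thebibliography}{99}
\bibitem{Ba} L. Bazzi, \emph{Polylogarithmic independence can fool DNF formulas}, SIAM J. Comput. 38 (2009), 2220--2272.
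\bibitem{FH} N. Frantzikinakis and B. Host, \emph{Furstenberg systems of bounded multiplicative functions and applications}, arXiv:1804.08556.
\bibitem{GT} B. Green and T. Tao, \emph{The quantitative behaviour of polynomial orbits on nilmanifolds}, Ann. of Math. 175 (2012), 465--540.
\bibitem{HW} X. He and Z. Wang, \emph{M\"obius disjointness for nilsequences along short intervals}, arXiv:1905.02864.
\bibitem{HR} H. A. Helfgott and M. Radziwi\l\l, \emph{Expansion, divisibility and parity}, arXiv:2103.06853.
\bibitem{Hu} S. D. Hughes, \emph{Two-point Chowla and multiplicative functions at shifted primes}, arXiv:2612.15815.
\bibitem{KLR} A. Kanigowski, M. Lema\'nczyk and M. Radziwi\l\l, \emph{Rigidity in dynamics and M\"obius disjointness}, arXiv:1905.13256.
\bibitem{KMT} O. Klurman, A. P. Mangerel and J. Ter\"av\"ainen, \emph{Multiplicative functions in short arithmetic progressions}, Proc. Lond. Math. Soc. 127 (2023), 366--446.
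\bibitem{Li} J. D. Lichtman, \emph{Improved bounds for the binary Chowla conjecture}, arXiv:2611.28392.
\bibitem{LS} J. Liu and P. Sarnak, \emph{The M\"obius function and distal flows}, Duke Math. J. 164 (2015), 1353--1399.
\bibitem{MR} K. Matom\"aki and M. Radziwi\l\l, \emph{Multiplicative functions in short intervals}, Ann. of Math. 183 (2016), 1015--1056.
\bibitem{MRT} K. Matom\"aki, M. Radziwi\l\l{} and T. Tao, \emph{An averaged form of Chowla's conjecture}, Algebra Number Theory 9 (2015), 2167--2196.
\bibitem{MV} H. L. Montgomery and R. C. Vaughan, \emph{Exponential sums with multiplicative coefficients}, Invent. Math. 43 (1977), 69--82.
\bibitem{O1} OpenAI, \emph{Ordinary two-point correlations of multiplicative functions}, preprint, 24 September 2026, github.com/openai/math.
\bibitem{O2} OpenAI, \emph{The quasi-Riemann hypothesis: a zero-free half-plane $\Re s>7/8$}, preprint, 30 September 2026, github.com/openai/math.
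\bibitem{Pi} C. Pilatte, \emph{Improved bounds for the two-point logarithmic Chowla conjecture}, arXiv:2310.19357.
\bibitem{Sa} P. Sarnak, \emph{Three lectures on the M\"obius function, randomness and dynamics}, lecture notes, Institute for Advanced Study.
\bibitem{Ta} T. Tao, \emph{The logarithmically averaged Chowla and Elliott conjectures for two-point correlations}, Forum Math. Pi 4 (2016), e8.
\bibitem{TT} T. Tao and J. Ter\"av\"ainen, \emph{The structure of logarithmically averaged correlations of multiplicative functions, with applications to the Chowla and Elliott conjectures}, Duke Math. J. 168 (2019), 1977--2027.
\bibitem{Wei} F. Wei, \emph{M\"obius disjointness for product flows of rigid dynamical systems and affine linear flows}, arXiv:2101.10134.
\end{thebibliography}
\end{document}
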